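# Static versus dynamic random density matrices: exact distance and the transition at the Bell state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pineda and Seligman compared numerically two ensembles of density matrices: random states of fixed purity, and states obtained by running a random Hamiltonian until that purity is reached. For two qubits and a large environment, they conjectured that any deviation of the initial state from a Bell state destroys the agreement. We prove this conjecture and find the width of the transition. For an environment of dimension $m$, the width is $m^{-1/2}$ in the spectator model and $m^{-1/4}$ in the common environment model. Inside this window we obtain the limit of the Kolmogorov distance between the ensembles. At the Bell state and high purity $P$, the limit is nonzero and proportional to $1-P$, with an explicit constant. For the global and tunable coupling Hamiltonians we give the limit for every central dimension $n\ge3$, and show that at high purity it vanishes at an intermediate coupling. We end with the von Neumann entropy, for which the distance decreases only logarithmically as the state becomes pure.

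## 1. Introduction

A small quantum system loses its purity as it becomes entangled with a large environment. If the environment is complex, random matrix theory offers two descriptions of the resulting state. One may draw the Hamiltonian at random and follow the evolution [1, 2], or draw the density matrix itself from a suitable ensemble [3, 4]. The second description is much simpler, so one would like to know when it can replace the first.

Pineda and Seligman [5] made this question precise by fixing the purity in both descriptions and measuring the Kolmogorov distance between the two eigenvalue distributions. Their simulations showed good but imperfect agreement for unstructured Hamiltonians. For two qubits with a structured coupling, agreement required a maximally entangled initial state. They conjectured that for large environments there is a sharp transition to maximal disagreement, triggered by arbitrarily small deviations from a Bell state.

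Here we compute the limit of this distance for all four Hamiltonians of [5], at every fixed nonzero coupling. This proves the conjecture, and shows that the two structured models have different critical exponents. It also shows that the small discrepancies seen in [5] do not, in general, disappear with the size of the environment. Both ensembles concentrate at the same spectrum, but they fluctuate around it with different variances.

In section 2 we define the ensembles and recall earlier work. Section 3 treats the static ensemble. In section 4 we solve the dynamical models one at a time and collect the outcome in Theorems 1 and 2. Section 5 replaces purity by entropy, and section 6 contains the conclusions. The longer proofs are in the appendices.

## 2. Static and dynamic ensembles of density matrices

The central system has a fixed dimension $n\ge3$, and the environment has dimension $m\to\infty$. We order the eigenvalues of a density matrix as $\lambda_1\le\dots\le\lambda_n$ and fix a purity $P\in(1/n,1)$.

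The *static ensemble* is the reduced state of a random pure state [3], conditioned on its purity. Its eigenvalue density is

$$
\mathcal P(\lambda)\propto\delta\Big(\sum_i\lambda_i-1\Big)\,\delta\Big(\sum_i\lambda_i^2-P\Big)\prod_i\lambda_i^{m-n}\prod_{i<j}(\lambda_i-\lambda_j)^2 .\tag{1}
$$

For the *dynamic ensemble* we start from $\psi\otimes\phi$, where $\phi$ is a uniformly random state of the environment, independent of the Hamiltonian $H$. With $\Pi=|\psi\rangle\langle\psi|$ and $\mathcal U=e^{-itH}$, the central system evolves as

$$
\rho(t)=\operatorname{tr}_{\rm env}\big[\mathcal U\,(\Pi\otimes|\phi\rangle\langle\phi|)\,\mathcal U^\dagger\big].
$$

We record the spectrum of $\rho(T)$, where $T$ is the first time at which $\operatorname{tr}\rho(t)^2=P$. If there is no such time, we record an extra outcome, which the static ensemble never takes. The Hamiltonians of [5] are

$$
\begin{aligned}
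&H=V_{\rm env,cen}&&\text{(global)},\\
&H=H_{\rm env}+\epsilon V_{\rm env,cen}&&\text{(tunable coupling)},\\
&H=H_{\rm env}+\epsilon V_{{\rm env},q_1}&&\text{(spectator)},\\
&H=H_{\rm env}+\epsilon V_{{\rm env},q_1}+\epsilon V_{{\rm env},q_2}&&\text{(common environment)}.
\end{aligned}\tag{2}
$$

In the last two, the central system consists of the qubits $q_1$ and $q_2$. All terms are independent matrices from the Gaussian unitary ensemble (GUE), acting on the indicated factors. We normalize each so that its square has mean $\mathbb 1$, and keep $\epsilon>0$ fixed as $m$ grows.

The Kolmogorov distance of [5] is half the $L^1$ distance between two densities, that is, the total variation distance. We write $K(\cdot,\cdot)$ for this distance between the laws of two random objects. It cannot increase when the same map is applied to both. The quantity of interest is $K_m$, the distance between the static and the dynamic spectrum.

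Each side of this comparison has been studied separately. For two large subsystems, conditioning on purity or entropy has been treated by Coulomb gas methods [4, 6–8], and at high purity one eigenvalue separates from the rest. For a global Hamiltonian, Žnidarič, Pineda and García-Mata [9] found the mean and the variances of the one-qubit channel. Vinayak and Žnidarič [10] described the reduced state approximately by a noncentral Wishart ensemble, and further exact averages are in [11]. For structured couplings, the mean state in the limit of a large environment was obtained for related models in [12, 13]. A crossover from orthogonal to unitary statistics, in a different ensemble of evolved states, was reported in [14].

These works do not determine $K_m$. For that we need the joint fluctuations of the eigenvalues at a random time, and we need them in total variation. We use three known tools: Wick polynomials in free semicircular variables [15–17], the Gaussian fluctuations of matrix elements of unitarily invariant matrices (see [18]), and the superstructure method of Davydov [19], which we reprove in the form required.

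## 3. Eigenvalue distribution at fixed purity

### 3.1 General considerations

Define $p\in(0,1)$ and the Werner-like state $\omega_p$ by

$$
P=\frac{1+(n-1)p^2}{n},\qquad \omega_p=p\,\Pi+\Lambda\mathbb 1,\qquad \Lambda=\frac{1-p}{n},\qquad L=\Lambda+p .
$$

Thus $\omega_p$ has purity $P$, one eigenvalue $L$, and $n-1$ eigenvalues $\Lambda$.

For a general spectrum, let $\bar\lambda$ be the mean of $\lambda_1,\dots,\lambda_{n-1}$. Put $x_i=\lambda_i-\bar\lambda$ for $i<n$, and $y=\lambda_n-\bar\lambda$. Then $\bar\lambda=(1-y)/n$ and

$$
\sum_i\lambda_i^2=\frac1n+\frac{n-1}{n}y^2+|x|^2 .\tag{3}
$$

At fixed purity $x$ therefore determines the spectrum, and $K_m$ is the distance between the two laws of $\sqrt m\,x$.

Let $G(s)$ be the traceless Hermitian $(n-1)\times(n-1)$ matrix with density proportional to $\exp(-\operatorname{tr}G^2/2s^2)$. It has $d=n(n-2)$ real components. Its ordered spectrum has density proportional to $\Delta(x)^2e^{-|x|^2/2s^2}$, where $\Delta$ is the Vandermonde determinant. This form appears in [5] as an approximation near the peak of (1). We need it as a limit of the whole distribution.

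**Proposition 1.** *In the static ensemble, $\sqrt m\,x$ converges in Kolmogorov distance to $\operatorname{spec}G(s_0)$, where*

$$
s_0^2=\Lambda^2L/p .\tag{4}
$$

*Proof.* The allowed spectra form a compact set, on which $y>0$. By (1) and (3), the density of $x$ is proportional to

$$
y^{-1}\prod_{i<n}(y-x_i)^2\;\Delta(x)^2\Big(\prod_i\lambda_i\Big)^{m-n}.
$$

The factor in front of $\Delta^2$ is bounded, continuous, and positive at $x=0$.

The location of the maximum of $\prod_i\lambda_i$ is known (see [20]), but we need a quantitative bound. By (3) we have $y\le p$, hence $\lambda_n\le L$, with equality only at $x=0$. By compactness, $\lambda_{n-1}\le L-\delta$ for some $\delta>0$. Let $q$ be the quadratic polynomial that agrees with $\ln\lambda$ at $L$, and agrees with it to first order at $\Lambda$. The remainder formula for Hermite interpolation gives

$$
\ln\lambda\le q(\lambda)-\tfrac13(\lambda-\Lambda)^2(L-\lambda),\qquad0<\lambda\le L .
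$$

The two constraints fix $\sum_iq(\lambda_i)=\ln(\Lambda^{n-1}L)$. Hence

$$
\prod_i\lambda_i\le\Lambda^{n-1}L\,e^{-\delta|x|^2/3}.\tag{5}
$$

Near $x=0$, equation (3) gives $(n-1)(\bar\lambda-\Lambda)=L-\lambda_n=|x|^2/2p+O(|x|^4)$. Therefore

$$
\ln\frac{\prod_i\lambda_i}{\Lambda^{n-1}L}=\frac{|x|^2}{2p}\Big(\frac1\Lambda-\frac1L\Big)-\frac{|x|^2}{2\Lambda^2}+O(|x|^3)=-\frac{|x|^2}{2s_0^2}+O(|x|^3).
$$

After rescaling $x$ by $\sqrt m$, this expansion gives pointwise convergence of the density, and (5) gives an integrable majorant. The convergence is thus in $L^1$. ∎

The ratio of the spectral densities of $G(s)$ and $G(s_0)$ depends only on $|x|^2$, which is a scaled $\chi^2_d$ variable. Let $R=s^2/s_0^2$, and let $F_d$ be the $\chi^2_d$ distribution function. Locating the point where the two densities cross, we find that their distance is

$$
\mathcal K_d(R)=\Big|F_d\Big(\frac{d\,R\ln R}{R-1}\Big)-F_d\Big(\frac{d\ln R}{R-1}\Big)\Big|,\qquad\mathcal K_d(1)=0.\tag{6}
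$$

### 3.2 The case $n=4$

For two qubits a second family will appear, the traceless $3\times3$ version of the ensemble of Pandey and Mehta [21]. Let $G(s_+,s_-)=G_++G_-$. Here $G_+$ is real, symmetric and traceless, and $G_-$ is imaginary and antisymmetric. They are independent, with densities proportional to $\exp(-\operatorname{tr}G_\pm^2/2s_\pm^2)$, and have $d_+=5$ and $d_-=3$ components. Clearly $G(s,s)=G(s)$.

The Laplace transform of $\operatorname{tr}G^2$ is $(1+2us_+^2)^{-5/2}(1+2us_-^2)^{-3/2}$. The spectra of $G(s_+,s_-)$ and $G(s_0)$ therefore have the same law only if $s_+=s_-=s_0$.

If $s_\pm^2=s_0^2(1+\delta_\pm)$ with small $\delta_\pm$, then

$$
K\big(\operatorname{spec}G(s_+,s_-),\operatorname{spec}G(s_0)\big)=\frac{16}{3e^4}\,|5\delta_++3\delta_-|+O(\delta_+^2+\delta_-^2).\tag{7}
$$

To see this, note that the ratio of the matrix densities is $1+\frac12\sum_\pm\delta_\pm(\operatorname{tr}G_\pm^2/s_0^2-d_\pm)$, up to a second order error in $L^1$. The ratio of the spectral densities is its conditional expectation given the spectrum, which is an average over conjugation by $U(3)$. This group acts irreducibly on traceless Hermitian matrices, so the average replaces $\operatorname{tr}G_\pm^2$ by $d_\pm\operatorname{tr}G^2/8$. Equation (7) then follows from $\mathbb E|\chi_8^2-8|=512/(3e^4)$.

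## 4. Random dynamics stopped at fixed purity

### 4.1 General considerations

A GUE matrix on $\mathbb C^k\otimes\mathbb C^m$ can be written as $k^{-1/2}\sum_\alpha E_\alpha\otimes X_\alpha$. Here the $E_\alpha$ are an orthonormal basis of Hermitian $k\times k$ matrices, and the $X_\alpha$ are independent $m\times m$ GUE matrices. Rescaling $H$ does not change the dynamic ensemble. We may therefore write each Hamiltonian in (2) as

$$
H=\sum_\alpha B_\alpha\otimes X_\alpha,\qquad B_\alpha=B_\alpha^\dagger,\qquad\sum_\alpha B_\alpha^2=\mathbb 1 .
$$

The model enters through the channel $\eta(Y)=\sum_\alpha B_\alpha YB_\alpha$. Let $\mathcal E$, $\mathcal E_1$ and $\mathcal E_2$ completely depolarize the central system, the first qubit and the second qubit, respectively. Then

$$
\eta=\kappa\,{\rm id}+(1-\kappa)\times\begin{cases}\mathcal E,&\kappa=(1+\epsilon^2)^{-1}\quad\text{(tunable coupling)},\\ \mathcal E_1,&\kappa=(1+\epsilon^2)^{-1}\quad\text{(spectator)},\\ \tfrac12(\mathcal E_1+\mathcal E_2),&\kappa=(1+2\epsilon^2)^{-1}\quad\text{(common environment)}.\end{cases}
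$$

We allow all $\kappa\in[0,1)$, with the convention $0^0=1$. The global Hamiltonian is the first line with $\kappa=0$.

*The mean state.* For a word $\mathbf i$ in the indices $\alpha$, let $B_{\mathbf i}$ and $X_{\mathbf i}$ be the ordered products. The limit $\tau(X_{\mathbf i})=\lim\mathbb E\,m^{-1}\operatorname{tr}X_{\mathbf i}$ counts the noncrossing pairings of equal letters [15]. The Wick polynomials are defined by

$$
W_\emptyset=1,\qquad W_\alpha=X_\alpha,\qquad W_{\alpha\beta\mathbf i}=X_\alpha W_{\beta\mathbf i}-\delta_{\alpha\beta}W_{\mathbf i}.
$$

We use two standard facts [16]. First, $\tau(W_{\mathbf i}^\dagger W_{\mathbf j})=\delta_{\mathbf{ij}}$. Second, $W_{\mathbf i}W_{\mathbf j}$ is the sum of $W_{\mathbf i'\mathbf j'}$ over all ways of writing $\mathbf i=\mathbf i'\mathbf l$ and $\mathbf j=\bar{\mathbf l}\,\mathbf j'$, where $\bar{\mathbf l}$ is $\mathbf l$ reversed.

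Let $U_k$ be the Chebyshev polynomials, with $U_0=1$, $U_1(E)=E$ and $EU_k=U_{k+1}+U_{k-1}$. They are orthonormal for the semicircle law $\mu$ on $[-2,2]$. The classical Bessel expansion reads

$$
e^{-itE}=\sum_{k\ge0}\gamma_kU_k(E),\qquad\gamma_k=(-i)^kb_k,\qquad b_k(t)=\frac{(k+1)J_{k+1}(2t)}{t},
$$

and $\sum_kb_k^2=1$. The bound $|b_k|\le|t|^ke^{|t|^2}/k!$, valid for complex $t$, makes all the series below absolutely convergent and analytic in $t$.

Since $\sum B_\alpha^2=\mathbb 1$, the two recursions give $U_k(H)=\sum_{|\mathbf i|=k}B_{\mathbf i}\otimes W_{\mathbf i}$ by induction. The product rule then yields, for any $n\times n$ matrix $Y$,

$$
\mathcal UY\mathcal U^\dagger=\sum_{r\ge0}\sum_{\mathbf i,\mathbf j}\gamma_{|\mathbf i|+r}\,\overline{\gamma_{|\mathbf j|+r}}\;B_{\mathbf i}\,\eta^r(Y)\,B_{\mathbf j}\otimes W_{\mathbf{ij}}.\tag{8}
$$

Applying $\tau$ with $Y=\Pi$ gives the limiting mean state

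$$
\bar\rho(t)=\sum_rb_r(t)^2\,\eta^r(\Pi).
$$

An eigenvector of $\eta$ with eigenvalue $\kappa$ is thus damped by the factor

$$
p_\kappa(t)=\sum_r\kappa^rb_r(t)^2 .
$$

For $t>0$ we have $|b_0|<1$, so this factor increases strictly with $\kappa\in[0,1]$. For $\kappa<1$ it tends to zero as $t\to\infty$. Appendix A shows that, for every initial state and every $t_1$,

$$
\sup_{t\le t_1}\|\rho(t)-\bar\rho(t)\|=O_{\mathbb P}(m^{-1/2}),\tag{9}
$$

with a bound that is uniform in $\psi$. Here $O_{\mathbb P}$ means bounded in probability.

*The stopping time.* Suppose that

$$
\eta(\Pi)=\kappa\Pi+(1-\kappa)\mathbb 1/n .\tag{10}
$$

Then $\bar\rho(t)=\omega_{p_\kappa(t)}$. Let $t_*$ be the first time at which $p_\kappa(t)=p$. We call $P$ *regular* if $p_\kappa'(t_*)<0$.

This is a mild condition. By analyticity, each interval $[P_0,1)$ with $P_0>1/n$ contains only finitely many exceptions. Appendix B shows that there are none with $p\ge1/4$. For two qubits, every $P\ge19/64$ is therefore regular at every coupling.

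*The fluctuations.* Let $\mathcal V$ be the space of traceless Hermitian matrices $a$ with $a\psi=0$, regarded as matrices on $\psi^\perp$. We have

$$
\operatorname{tr}a\rho(t)=\langle\phi|A_a|\phi\rangle,\qquad A_a=\langle\psi|\,\mathcal U^\dagger a\,\mathcal U|\psi\rangle,
$$

where $A_a$ is an operator on the environment. Under (10), $\tau(A_a)=0$ for $a\in\mathcal V$. We define the quadratic form $Q(a)=\tau(A_a^2)$, evaluated at $t_*$.

We also need a smooth matrix whose spectrum is $x$. For $\rho$ near $\omega_p$, let $\psi_\rho$ be the top unit eigenvector, with $\langle\psi|\psi_\rho\rangle>0$. The unitary matrix

$$
O=\mathbb 1-\frac{|\psi+\psi_\rho\rangle\langle\psi+\psi_\rho|}{1+\langle\psi|\psi_\rho\rangle}+2|\psi_\rho\rangle\langle\psi|
$$

rotates $\psi$ into $\psi_\rho$ within the plane that they span. Let $\mathcal M(\rho)\in\mathcal V$ be the traceless part of the restriction of $O^\dagger\rho O$ to $\psi^\perp$. The map $\mathcal M$ is smooth, and the spectrum of $\mathcal M(\rho)$ is $x$. Since $\omega_p$ is a multiple of the identity on $\psi^\perp$, the derivative of $\mathcal M$ at $\omega_p$ is the orthogonal projection onto $\mathcal V$.

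**Proposition 2.** *Let $\psi$ satisfy (10), let $P$ be regular, and let $Q$ be positive definite on $\mathcal V$. Take initial states $\psi_m\to\psi$, with mean trajectories $\bar\rho_m(t)$. Assume that $\sqrt m\,\mathcal M(\bar\rho_m(t))$ and its time derivative stay bounded near $t_*$, and that $\sqrt m\,\mathcal M(\bar\rho_m(t_*))\to\Gamma$.*

*Then, in the dynamic ensemble, $\sqrt m\,x$ converges in Kolmogorov distance to $\operatorname{spec}(\Gamma+G)$. Here $G$ is the centred Gaussian element of $\mathcal V$ with $\mathbb E(\operatorname{tr}aG)^2=Q(a)$.*

The proof is in Appendix A.

*The variances.* The form $Q$ is easy to evaluate on eigenvectors of $\eta$. At $t=t_*$, put

$$
g_{jk}=\sum_{r\ge0}\kappa^r\gamma_{j+r}\overline{\gamma_{k+r}},\qquad e_N=\sum_{j+k=N}g_{jk}.
$$

The $e_N$ are real, vanish for odd $N$, and $e_0=p$. If $\kappa$ is replaced by $1$, then $e_N$ becomes $\delta_{N0}$, by (8) with $Y=\mathbb 1$.

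**Lemma 3.** *Assume (10). If $a\in\mathcal V$ and $\eta(a)=\kappa'a$, then $Q(a)=v(\kappa')\operatorname{tr}a^2$, where*

$$
v(\kappa')=\Lambda^2+\frac1{n^2}\sum_{N\ge1}\kappa'^Ne_N^2 .\tag{11}
$$

*Proof.* Write (8) with $Y=\Pi$ as $\sum_{\mathbf k}Y_{\mathbf k}\otimes W_{\mathbf k}$. Cyclicity and orthonormality give

$$
Q(a)=\sum_{\mathbf k}\operatorname{tr}\big(Y_{\mathbf k}\,a\,Y_{\mathbf k}^\dagger\,a\big).
$$

By (10), $\eta^r(\Pi)=\kappa^r\Pi+\ell_r\mathbb 1$ with $\ell_r=(1-\kappa^r)/n$. Hence $a\,\eta^r(\Pi)=\ell_ra$.

Fix the length $N$ of $\mathbf k$. Consider the terms in which $Y_{\mathbf k}$ has $\eta^r(\Pi)$ inserted after $j$ letters, while its second copy has $\eta^{r'}(\Pi)$ inserted after $j'\ge j$ letters. Split $\mathbf k=\mathbf{ilj}$ at these two places. Apart from the $\gamma$ factors, the contribution is

$$
\sum_{\mathbf i,\mathbf l,\mathbf j}\operatorname{tr}\big(B_{\mathbf i}\,\eta^r(\Pi)B_{\mathbf l}B_{\mathbf j}\,a\,B_{\mathbf j}^\dagger\,\eta^{r'}(\Pi)B_{\mathbf l}^\dagger B_{\mathbf i}^\dagger\,a\big).
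$$

The sums over $\mathbf i$ and $\mathbf j$ act on the two copies of $a$ and give $\kappa'^{|\mathbf i|+|\mathbf j|}$. Each $a$ is then adjacent to one of the insertions, which gives $\ell_r\ell_{r'}$. The sum over $\mathbf l$ gives $\kappa'^{|\mathbf l|}\operatorname{tr}a^2$. The total is $\kappa'^N\ell_r\ell_{r'}\operatorname{tr}a^2$, and the case $j'<j$ follows by complex conjugation. Finally,

$$
\sum_{j+k=N}\sum_r\gamma_{j+r}\overline{\gamma_{k+r}}\,\ell_r=\frac{\delta_{N0}-e_N}{n}.
$$

Squaring and summing over $N$ with weight $\kappa'^N$ gives (11). ∎

### 4.2 Global Hamiltonian and tunable coupling

In these models every $\psi$ satisfies (10), and $\eta(a)=\kappa a$ for all $a\in\mathcal V$. Proposition 2 applies with $\psi_m=\psi$ and $\Gamma=0$. The limit is the spectrum of $G(s)$ with $s^2=v(\kappa)$, which differs from the static limit only in its width. The ratio of the variances is

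$$
R=\frac pL\Big[1+\frac1{(1-p)^2}\sum_{N\ge1}\kappa^Ne_N^2\Big].\tag{12}
$$

For the global Hamiltonian the bracket is $1$, so $R=p/L<1$ and the dynamic distribution is narrower than the static one. The term $H_{\rm env}$ broadens it. Appendix B shows that

$$
\lim_{P\to1}\,\lim_{\epsilon\to0}R=\frac{27\pi^2}{256}>1 .\tag{13}
$$

At high purity, weak coupling thus errs in the opposite direction from strong coupling.

### 4.3 Spectator Hamiltonian

We begin with remarks that hold for both two-qubit models. The law of $H$ is invariant under local unitaries, so we may take

$$
\psi_\theta=\sin\theta\,|00\rangle+\cos\theta\,|11\rangle,\qquad c=\cos2\theta\in[0,1].
$$

The Bell state $\Phi$ corresponds to $c=0$. In terms of Pauli matrices,

$$
4\Pi=\mathbb 1-c\,(\sigma_3\otimes1+1\otimes\sigma_3)+\sigma_3\otimes\sigma_3+\sin2\theta\,(\sigma_1\otimes\sigma_1-\sigma_2\otimes\sigma_2).
$$

In both models $\eta$ multiplies $\sigma_i\otimes\sigma_j$ by $\kappa$, for $i,j\ge1$. Hence $\Phi$ satisfies (10).

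Let $p_a$ and $p_b$ be the damping factors of $\sigma_3\otimes1$ and $1\otimes\sigma_3$, and let $\bar p=(p_a+p_b)/2$. Writing $p$ for $p_\kappa(t)$, the eigenvalues of $\bar\rho(t)$ are

$$
\frac{1-p}4\pm\frac{c\,(p_b-p_a)}4,\qquad\frac{1+p}4\pm\frac12\sqrt{p^2+c^2(\bar p^{\,2}-p^2)} .\tag{14}
$$

The first pair belongs to $|01\rangle$ and $|10\rangle$. The second pair belongs to the plane of $|00\rangle$ and $|11\rangle$, and its upper member is the largest eigenvalue. For small $c$ and $t$ near $t_*$, the matrix $\mathcal M(\bar\rho)$ is diagonal in the basis $|01\rangle,|10\rangle,\Phi_3$, where $\Phi_j=(\sigma_j\otimes1)\Phi$.

The Bell state is invariant under $u\otimes\bar u$ for $u\in SU(2)$, and this group rotates $\Phi_1,\Phi_2,\Phi_3$ as a real vector. In this basis $\mathcal V$ splits into its real symmetric and imaginary antisymmetric parts. They carry the irreducible representations of spin two and spin one. As $Q$ is invariant, the Gaussian matrix of Proposition 2 is of the form $G(s_+,s_-)$. The two parts contain, respectively,

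$$
a_+=\tfrac12(\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2),\qquad a_-=\tfrac12(\sigma_3\otimes1-1\otimes\sigma_3),
$$

and $s_\pm^2=Q(a_\pm)/2$. Lemma 3 gives, in both models,

$$
s_+^2=v(\kappa).\tag{15}
$$

We now specialize to the spectator, for which $p_a=p$ and $p_b=1$. By (14), the three small eigenvalues of $\bar\rho(t)$ split at *first* order in $c$:

$$
\lambda_3-\lambda_1\ge\frac{c\,(1-p_\kappa(t))}2,\qquad\mathcal M(\bar\rho)=c\,\Gamma_1+O(c^2),\qquad\Gamma_1=\Lambda\,{\rm diag}(1,-1,0).\tag{16}
$$

The matrix $a_-$ is not an eigenvector of $\eta$, so $s_-$ needs a separate calculation. The spectator does not evolve, so $A_{a_-}=\frac14\operatorname{tr}_{q_1}(\mathcal U^\dagger\sigma_3\,\mathcal U)$. We regard the $B_\alpha$ as $2\times2$ matrices and use (8) with $t$ reversed. Then $Q(a_-)=\frac1{16}\sum_N\Sigma_N$, where

$$
\Sigma_N=\sum_{|\mathbf k|=N}\Big|\sum_{\mathbf{ij}=\mathbf k}\overline{g_{|\mathbf i||\mathbf j|}}\,\operatorname{tr}(B_{\mathbf i}\sigma_3B_{\mathbf j})\Big|^2\ge0 .
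$$

Expand the square with the identity $\operatorname{tr}Y\,\overline{\operatorname{tr}Y'}=\frac12\sum_{i=0}^3\operatorname{tr}(\sigma_iY\sigma_iY'^\dagger)$, where $\sigma_0=\mathbb 1$, and sum over words as in Lemma 3. Two insertion points at distance $l$ contribute

$$
\frac12\sum_{i=0}^3\operatorname{tr}\big[\eta^{N-l}\text{-weight of }\sigma_i\cdot\sigma_i\sigma_3\,\eta^l(\sigma_i\sigma_3)\big]=\kappa^l+\kappa^{N-l}-2\kappa^N ,
$$

where the weight is $1$ for $i=0$ and $\kappa^{N-l}$ otherwise. Therefore

$$
s_-^2=\frac1{32}\sum_{N\ge0}\Sigma_N,\qquad\Sigma_N=\sum_{j,k=0}^N\overline{g_{j,N-j}}\;g_{k,N-k}\big(\kappa^{|j-k|}+\kappa^{N-|j-k|}-2\kappa^N\big).\tag{17}
$$

For $\kappa=0$ this sums to $[1+2b_0(t)^2b_0(2t)-3b_0(t)^4]/32$, in agreement with the variance of the non-unital part of the channel found in [9].

It remains to check that $s_->0$. With the real numbers $f_1=g_{11}$ and $f_2=-2g_{02}$,

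$$
\Sigma_2=(1-\kappa)\big[(1+\kappa)(f_1^2+f_2^2)-4\kappa f_1f_2\big]\ge(1-\kappa)^2f_1^2 .\tag{18}
$$

If $f_1=\sum_r\kappa^rb_{r+1}^2$ vanished, then $p_\kappa'(t_*)$ would vanish, by (B1) below. So $s_->0$ for regular $P$.

### 4.4 Common environment Hamiltonian

Here $\eta$ multiplies each one-qubit Pauli matrix by $\tilde\kappa=(1+\kappa)/2$. Thus $p_a=p_b=\tilde p$, where $\tilde p=p_{\tilde\kappa}(t)>p_\kappa(t)$ for $t>0$. The first pair in (14) stays degenerate, and the splitting is of *second* order:

$$
\lambda_3-\lambda_1\ge\frac{c^2(\tilde p^{\,2}-p_\kappa(t)^2)}4,\qquad\mathcal M(\bar\rho)=c^2\,\Gamma_2+O(c^4),\qquad\Gamma_2=\frac{\tilde p^{\,2}-p^2}{12p}\,{\rm diag}(1,1,-2).\tag{19}
$$

Now $a_-$ is an eigenvector of $\eta$, and Lemma 3 gives

$$
s_-^2=v(\tilde\kappa).\tag{20}
$$

### 4.5 The Kolmogorov distance between the ensembles

We can now state the main result. All variances, and the matrices $\Gamma_1$ and $\Gamma_2$, are evaluated at $t_*$.

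**Theorem 1.** *Fix $\kappa\in[0,1)$ and $P\in(1/4,1)$, and let the initial state of the two qubits have $\cos2\theta=c_m$. Put $\nu=1$ for the spectator and $\nu=2$ for the common environment, and let*

$$
z_m=\sqrt m\;c_m^{\nu}.
$$

*For the spectator, assume that $P$ exceeds the long-time purity, $P>\limsup(1+c_m^2)/4$.*

*(a) If $z_m\to\infty$, then $K_m\to1$. In particular, this holds for every fixed initial state that is not maximally entangled.*

*(b) If $P$ is regular and $z_m\to z<\infty$, then*

$$
K_m\to K_\infty(z)=K\Big(\operatorname{spec}\big[z\,\Gamma_\nu+G(s_+,s_-)\big],\ \operatorname{spec}G(s_0)\Big)<1 .
$$

*The variances are given by (4) and (15), together with (17) for the spectator or (20) for the common environment. Moreover, $K_\infty(z)\to1$ as $z\to\infty$.*

*(c) At the Bell state, as $P\to1$,*

$$
K_\infty(0)=C\,(1-P)+O\big((1-P)^2\big),\qquad C=\begin{cases}32/(3e^4)\approx0.195&\text{(spectator)},\\ 64/(9e^4)\approx0.130&\text{(common environment)}.\end{cases}
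$$

*For the common environment, $K_\infty(0)>0$ at every regular $P$. For the spectator, the same holds with at most finitely many exceptions in each interval $[P_0,1)$, $P_0>1/4$.*

By passing to subsequences, (a) and (b) show that at regular purity $K_m\to1$ *if and only if* $z_m\to\infty$.

*Proof.* (a) The purity of $\bar\rho(t)$ tends to $1$ as $t\to0$. As $t\to\infty$ it tends to $(1+c^2)/4$ for the spectator and to $1/4$ for the common environment. These limits are uniform in $c$. By (9), there are constants $0<t_0<t_1$ such that $T\in[t_0,t_1]$ with probability tending to one.

On this interval, (16) and (19) bound the splitting $\lambda_3-\lambda_1$ of $\bar\rho$ from below by $C'c_m^\nu$, with $C'>0$. Weyl's inequality and (9) then give, for $\rho(T)$,

$$
\sqrt m\,(\lambda_3-\lambda_1)\ge C'z_m-O_{\mathbb P}(1).
$$

In the static ensemble the left side is $O_{\mathbb P}(1)$, by Proposition 1. Hence $K_m\to1$.

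(b) Now $c_m\to0$. The eigenvalues (14) are smooth in $(c,t)$ near $(0,t_*)$, so the expansions (16) and (19) may be differentiated in $t$. Both variances $s_\pm^2$ are positive. Proposition 2 therefore applies with $\Gamma=z\Gamma_\nu$, and Proposition 1 supplies the static limit. The two limits are spectra of nondegenerate Gaussian matrices in $\mathcal V$. Their laws are mutually absolutely continuous, so $K_\infty(z)<1$. Since $\Gamma_\nu\neq0$, the first spectrum escapes to infinity with $z$, and $K_\infty(z)\to1$.

(c) Appendix C shows that, as $P\to1$,

$$
v(\kappa')=\Lambda^2\big[1+O(\Lambda^2)\big]\quad(0\le\kappa'\le1),\qquad s_-^2=\Lambda^2\big[1-\tfrac43\Lambda+O(\Lambda^2)\big]\quad\text{(spectator)}.\tag{21}
$$

Also $s_0^2=\Lambda^2(1+\Lambda/p)$ and $1-P=6\Lambda-12\Lambda^2$. To first order in $\Lambda$, we thus have $\delta_+=\delta_-=-\Lambda$ for the common environment. For the spectator, $\delta_+=-\Lambda$ and $\delta_-=-7\Lambda/3$. Equation (7) gives the two constants.

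By section 3.2, $K_\infty(0)=0$ requires $s_+=s_-=s_0$. For the common environment there are two cases. If some $e_N$ with $N\ge1$ is nonzero, then $s_->s_+$, because $\tilde\kappa>\kappa$. Otherwise $s_\pm=\Lambda<s_0$.

For the spectator, regard $p\,v(\kappa)-\Lambda^2L$ as an analytic function of $t_*$. By (21) it equals $-\Lambda^3+O(\Lambda^4)$ at small times, so it has finitely many zeros in any bounded interval. Away from them $s_+\ne s_0$. Since $t_*$ is bounded for $P\ge P_0$, the claim follows. ∎

**Theorem 2.** *For the global and tunable coupling Hamiltonians, any $n\ge3$ and any regular $P$,*

$$
K_m\to\mathcal K_{n(n-2)}(R),
$$

*with $\mathcal K_d$ given by (6) and $R$ by (12). For the global Hamiltonian $R=p/L$, and the limit is positive. For each $P$ sufficiently close to $1$, there is a coupling $0<\epsilon<\infty$ at which $K_m\to0$.*

*Proof.* The limit follows from section 4.2, Proposition 1 and (6). For $p\ge1/4$, Appendix B shows that $R$ is continuous in $\kappa\in[0,1)$. It is less than $1$ at $\kappa=0$. By (13), it exceeds $1$ for $\kappa$ near $1$ when $P$ is close to $1$. It therefore equals $1$ at some intermediate $\kappa$. ∎

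For $n=4$ and the global Hamiltonian, formula (6) gives about $0.03$ at $P=0.8$ and $0.21$ at $P=0.4$. This accounts for the observation in [5] that the discrepancy grows at lower purity and does not seem to depend on $m$.

## 5. Other constraints: von Neumann entropy

Let us fix the entropy $S=-\sum\lambda_i\ln\lambda_i$ instead of the purity, both in (1) and in the definition of $T$. We now define $p$ by $S(\omega_p)=S$.

The dynamic limit does not change. Appendix A uses only that the stopping function is continuous, is smooth near $\omega_p$, and has a nonzero derivative along the family $\omega_p$ for $0<p<1$. The entropy has these properties.

The static limit does change. The proof of Proposition 1 needs three modifications.

*The coordinates.* At fixed $x$ we have $-\partial_yS=n^{-1}\sum_{i<n}\ln(\lambda_n/\lambda_i)\ge(\lambda_n-\lambda_1)/n$. So $x$ still determines the spectrum, and the delta function contributes the bounded factor $1/|\partial_yS|$. At fixed $y$, strict concavity makes $x=0$ the unique maximum of $S$. It follows again that $\lambda_n\le L$, with equality only at $x=0$, and that $\lambda_{n-1}\le L-\delta$.

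*The global bound.* Take $q(\lambda)=q_0+q_1\lambda+q_2\lambda\ln\lambda$, with the same three interpolation conditions. They have a unique solution, because a nonzero function of this form has at most two zeros, counted with multiplicity. The second derivative of $\ln\lambda-q(\lambda)$ is $-(1+q_2\lambda)/\lambda^2$, which has at most one zero. Hence $\ln\lambda-q$ has exactly a double zero at $\Lambda$ and a simple zero at $L$. It tends to $-\infty$ at the origin, so it is at most $-C(\lambda-\Lambda)^2$ on $(0,L-\delta]$, for some $C>0$. This gives (5) with another constant.

*The width.* The constraint now gives $(n-1)(\bar\lambda-\Lambda)=|x|^2/[2\Lambda\ln(L/\Lambda)]+O(|x|^3)$. The same expansion as before replaces (4) by

$$
\frac{\Lambda^2}{s_0^2}=1-\frac{p}{L\ln(L/\Lambda)} .\tag{22}
$$

With this $s_0$, parts (a) and (b) of Theorem 1 hold with the same exponents. For the spectator, the target entropy must stay below its long-time value. The limit formula of Theorem 2 also holds, with $R=v(\kappa)/s_0^2$.

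The agreement is much worse than for purity. For $n=4$, equations (7), (21) and (22) give

$$
\lim_{m\to\infty}K_m\sim\frac{128}{3e^4\,\ln(1/\Lambda)}\qquad(\Lambda\to0)
$$

in all four models, with a Bell initial state in the two structured ones. For the global Hamiltonian, at the entropy of the Werner-like state of purity $0.8$, the limit is about $0.27$ rather than $0.03$.

## 6. Conclusions

We have determined, for a large environment, how far the static ensemble is from each of the four dynamic ensembles of [5]. Whenever the mean state remains Werner-like, the small eigenvalues fluctuate on the scale $m^{-1/2}$ in both descriptions. The distance is then set by one or two ratios of variances. It is small at high purity, and it vanishes only under special conditions, such as the intermediate coupling of Theorem 2.

The conjectured transition occurs because imperfect entanglement lifts the threefold degeneracy of the mean state. The two ensembles separate once this splitting exceeds the fluctuations. The splitting is linear in $\cos2\theta$ for the spectator. For the common environment the equal damping of the two qubits makes it quadratic. This is the origin of the widths $m^{-1/2}$ and $m^{-1/4}$.

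Our limits are taken at fixed $n$ and fixed coupling, and we give no rate of convergence in $m$. They do not cover the perturbative regime in which $\epsilon$ decreases with $m$, which may be the relevant one for the weakest couplings simulated in [5]. That regime, and couplings with time reversal symmetry, are natural next steps.

## Appendix A. Convergence of the dynamic ensemble

Here we prove (9) and Proposition 2. The operators $A_Y(t)$ are built with the initial state $\psi_m$, and we write $\xi(t)=\sqrt m\,(\rho(t)-\bar\rho_m(t))$.

*Size of the fluctuations.* Let $\mathbf i$ be a word of length $k$. We use the genus expansion [17]: the expectation of a product of normalized traces of GUE words is a sum over pairings of equal letters. Each pairing contributes $m^{-2j}$ for an integer $j\ge0$. The value $j=0$ occurs exactly when each trace is paired with itself, without crossings. All terms are nonnegative, so

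$$
\mathbb E\,\big|m^{-1}\operatorname{tr}X_{\mathbf i}-\tau(X_{\mathbf i})\big|^2\le\frac{(2k-1)!!}{m^2},\qquad\mathbb E\,m^{-1}\operatorname{tr}X_{\mathbf i}^\dagger X_{\mathbf i}\le(2k-1)!!\,.
$$

For any fixed matrix $A$, the variance of $\langle\phi|A|\phi\rangle$ over $\phi$ is at most $m^{-2}\operatorname{tr}A^\dagger A$. Hence

$$
\mathbb E\,\big|\langle\phi|X_{\mathbf i}|\phi\rangle-\tau(X_{\mathbf i})\big|^2\le\frac{2\,(2k-1)!!}{m}.
$$

For $\|Y\|\le1$, Taylor expansion gives $A_Y(t)=\sum_{\mathbf i}\alpha_{\mathbf i}\,t^{|\mathbf i|}X_{\mathbf i}$, with $\sum_{|\mathbf i|=k}|\alpha_{\mathbf i}|\le C^k/k!$ uniformly in the initial state. The series $\sum_k(Ct)^k\sqrt{(2k-1)!!}/k!$ converges for every $t$, so we may sum these bounds and differentiate term by term. It follows that $\xi$ and $\partial_t\xi$ are $O_{\mathbb P}(1)$, uniformly on bounded time intervals. This proves (9).

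The same argument shows that $m^{-1}\operatorname{tr}A_Y-\tau(A_Y)=O_{\mathbb P}(1/m)$. It also shows that $m^{-1}\operatorname{tr}A_YA_{Y'}$ and $\langle\phi|A_YA_{Y'}|\phi\rangle$ both differ from $\tau(A_YA_{Y'})$ by $o_{\mathbb P}(1)$.

*Convergence in law at a fixed time.* Let $a\in\mathcal V$ and condition on $H$. Let $\alpha_i$ be the eigenvalues of $A_a(t_*)$, which are bounded by $\|a\|$, and let $\bar\alpha$ be their mean. Then $\langle\phi|A_a|\phi\rangle-\bar\alpha$ has the law of

$$
\frac{\sum_i(\alpha_i-\bar\alpha)\,w_i}{\sum_iw_i},
$$

with independent standard exponential variables $w_i$. The empirical variance of the $\alpha_i$ tends to $Q(a)$ in probability, because $\psi_m\to\psi$. By Lindeberg's theorem, $\operatorname{tr}a\,\xi(t_*)$ converges in law to a centred Gaussian of variance $Q(a)$. By the Cramér–Wold device, the projection of $\xi(t_*)$ onto $\mathcal V$ converges in law to $G$.

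*A perturbation of the environment state.* Choose an orthonormal basis $a_1,\dots,a_d$ of $\mathcal V$, and regard $Q$ as a $d\times d$ matrix. For $u\in\mathbb R^d$ with $|u|\le1$, put

$$
D_u=\sum_ju_jA_{a_j}(t_*),\qquad\phi_u=\frac{(1+D_u/\sqrt m)\,\phi}{\|(1+D_u/\sqrt m)\,\phi\|}.
$$

Note that $\|D_u\|\le|u|$. Given $H$, the vector $\phi$ is the direction of a standard complex Gaussian vector. The vector $\phi_u$ is the direction of one with covariance $\Xi=(1+D_u/\sqrt m)^2$. For $m\ge4$, their relative entropy is $\operatorname{tr}(\Xi-1-\ln\Xi)\le C|u|^2$. Pinsker's inequality gives, uniformly in $m$,

$$
K\big((H,\phi_u),(H,\phi)\big)\le C|u| .\tag{A1}
$$

For any Hermitian $A$ we have

$$
\sqrt m\,\big(\langle\phi_u|A|\phi_u\rangle-\langle\phi|A|\phi\rangle\big)=\langle\phi|D_uA+AD_u|\phi\rangle-2\langle\phi|D_u|\phi\rangle\langle\phi|A|\phi\rangle+O\big(\|A\|/\sqrt m\big),
$$

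and the same error bound holds for first derivatives in $u$.

Let $\rho(t,u)$, $\xi(t,u)$ and $T(u)$ be defined with $\phi_u$ in place of $\phi$. We apply the last formula to $A_Y(t)$ and $\partial_tA_Y(t)$, whose norms are at most $1$ and $2\|H\|=O_{\mathbb P}(1)$. It follows that $\xi$, $\partial_t\xi$, $\partial_u\xi$ and $\partial_t\partial_u\xi$ are $O_{\mathbb P}(1)$, uniformly for bounded $t$ and $|u|\le1$. Since $\langle\phi|D_u|\phi\rangle\to0$, we also get

$$
\partial_{u_j}\operatorname{tr}a_k\,\xi(t_*,u)\to2Q_{jk}\tag{A2}
$$

in probability, uniformly in $u$.

*The stopping time.* The purity of $\rho(t,u)$ converges to that of $\omega_{p_\kappa(t)}$, together with its time derivative, uniformly in $u$. The limit exceeds $P$ before $t_*$ and crosses $P$ with negative slope at $t_*$. With probability tending to one, $T(u)$ is therefore the only solution in a fixed neighbourhood of $t_*$, for all $|u|\le1$. The implicit function theorem gives, uniformly in $u$,

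$$
T(u)-t_*=o_{\mathbb P}(1),\qquad\partial_uT=O_{\mathbb P}(m^{-1/2}).
$$

Near $t_*$ we can write

$$
\sqrt m\,\mathcal M(\rho(t,u))=\sqrt m\,\mathcal M(\bar\rho_m(t))+\int_0^1\mathcal M'\big(\bar\rho_m(t)+s\,\xi/\sqrt m\big)[\xi]\,{\rm d}s .
$$

By the hypothesis on $\bar\rho_m$, the time derivative of this expression is $O_{\mathbb P}(1)$. Its derivative in $u$ is $\mathcal M'(\rho)[\partial_u\xi]$.

Define $Z_m(u)=\sqrt m\,\mathcal M(\rho(T(u),u))$, and set it to zero where it is undefined. Recall that $\mathcal M'(\omega_p)$ is the projection onto $\mathcal V$. The estimates above and (A2) give

$$
Z_m(0)\to Z:=\Gamma+G\ \text{ in law},\qquad\sup_{|u|\le1}\|\partial_uZ_m(u)-2Q\|\to0\ \text{ in probability}.\tag{A3}
$$

*Convergence in Kolmogorov distance.* Let $u$ be uniformly distributed on the ball of radius $\delta<1$, independently of everything else. We pass from $Z_m(0)$ to $Z$ in four steps.

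1. By (A1), $K(Z_m(0),Z_m(u))\le C\delta$.
2. As $m\to\infty$, $K(Z_m(u),Z_m(0)+2Qu)\to0$. Indeed, condition on $(H,\phi)$. By (A3), the map $u\mapsto Z_m(u)$ is $C^1$-close to an invertible affine map. It is then injective, its Jacobian is nearly constant, and its image differs from the affine image by a set of small volume. The claim follows by a change of variables.
3. As $m\to\infty$, $K(Z_m(0)+2Qu,Z+2Qu)\to0$. Convolution with a fixed probability density turns convergence in law into $L^1$ convergence. For a bounded continuous density this is Scheffé's lemma, and such densities are dense in $L^1$.
4. As $\delta\to0$, $K(Z+2Qu,Z)\to0$, because $Z$ has a density.

Letting first $m\to\infty$ and then $\delta\to0$, we obtain $K(Z_m(0),Z)\to0$. The spectrum of $Z_m(0)$ is $\sqrt m\,x$ with probability tending to one, which proves Proposition 2. ∎

## Appendix B. Regular purities and weak coupling

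*Regular purities.* The Chebyshev recursion gives $b_k'=b_{k-1}-b_{k+1}$, with $b_{-1}=0$. Therefore

$$
p_\kappa'=-2(1-\kappa)\sum_k\kappa^kb_kb_{k+1},\qquad\frac{\rm d}{{\rm d}t}\sum_kb_kb_{k+1}=b_0^2 .\tag{B1}
$$

For $0<t\le\sqrt2$ all $b_k$ are positive, since $2\sqrt2$ lies below the first positive zero of each $J_{k+1}$. So $p_\kappa'<0$ there.

For $t\ge\sqrt2$, the inequality $b_0(t)=\int\cos(tE)\,{\rm d}\mu\ge1-t^2/2$ gives

$$
\sum_kb_kb_{k+1}\ge\int_0^{\sqrt2}(1-s^2/2)^2\,{\rm d}s=\frac{8\sqrt2}{15}>\frac34 .
$$

On the other hand,

$$
\sum_k(1-\kappa^k)\,|b_kb_{k+1}|\le\sum_k(1-\kappa^k)\,b_k^2=1-p_\kappa .
$$

Hence $p_\kappa'(t)<0$ whenever $t>0$ and $p_\kappa(t)\ge1/4$. Every $p\ge1/4$ is thus regular and is attained exactly once. By the implicit function theorem, $t_*$ and $R$ are then continuous in $\kappa\in[0,1)$.

*Weak coupling.* Put $h_t(E)=\sum_k\kappa^{k/2}\gamma_kU_k(E)$. The rule $U_jU_k=\sum_{r\le\min(j,k)}U_{j+k-2r}$ gives $|h_t|^2=\sum_N\kappa^{N/2}e_NU_N$. Consequently

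$$
p_\kappa(t)=\int|h_t|^2\,{\rm d}\mu,\qquad v(\kappa)=\frac1{n^2}\int\big(1-|h_{t_*}|^2\big)^2\,{\rm d}\mu .
$$

The classical Poisson kernel of the Chebyshev polynomials is

$$
\sum_k\kappa^{k/2}U_k(E)U_k(E')=\frac{1-\kappa}{\kappa\,(E'-E_0)^2+(1-\kappa)^2(1-E^2/4)},\qquad E_0=\frac{(1+\kappa)E}{2\sqrt\kappa}.
$$

Multiplied by ${\rm d}\mu(E')$, it is a probability measure whose Fourier transform is $h_t(E)$.

Fix $|E|<2$ and let $\kappa\to1$. In the variable $(E'-E_0)/(1-\kappa)$, the density of this measure converges pointwise to a Cauchy density of half-width $\frac12\sqrt{4-E^2}$. By Scheffé's lemma it converges in $L^1$, so

$$
\sup_{t\ge0}\Big|\,|h_t(E)|^2-e^{-(1-\kappa)t\sqrt{4-E^2}}\Big|\to0 .
$$

Since $|h_t|\le1$, dominated convergence applies to both integrals above, uniformly in $t$. Thus $(1-\kappa)t_*$ tends to the solution $\zeta$ of $\int e^{-\zeta\sqrt{4-E^2}}{\rm d}\mu=p$, and

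$$
R\to\frac{p}{L\,(1-p)^2}\int\big(1-e^{-\zeta\sqrt{4-E^2}}\big)^2\,{\rm d}\mu .
$$

As $p\to1$ we have $\zeta\to0$, and this expression tends to

$$
\frac{\int(4-E^2)\,{\rm d}\mu}{\big(\int\sqrt{4-E^2}\,{\rm d}\mu\big)^2}=\frac{3}{(16/3\pi)^2}=\frac{27\pi^2}{256},
$$

which is (13).

## Appendix C. Expansion at high purity

Here we prove (21). Take $n=4$ and fix $\kappa$. As $P\to1$, the time $t=t_*$ tends to zero. The first Bessel coefficients are

$$
b_0=1-\frac{t^2}2+O(t^4),\quad b_1=t-\frac{t^3}3+O(t^5),\quad b_2=\frac{t^2}2-\frac{t^4}8+O(t^6),\quad b_3=\frac{t^3}6+O(t^5).
$$

They give

$$
\Lambda=\frac14\sum_k(1-\kappa^k)\,b_k^2=\frac{(1-\kappa)t^2}4\Big[1-\frac{5-3\kappa}{12}\,t^2+O(t^4)\Big].
$$

For $N\ge1$, the number $e_N$ vanishes when $\kappa$ is replaced by $1$. Subtracting this value removes the terms with $r=0$, so $e_N=O(t^{N+2})$, with constants that decay factorially in $N$. Since $e_1=0$, the sum in (11) is $O(t^8)$. This is the first claim of (21).

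In (17) we have $\Sigma_0=0$ and $\Sigma_1=(1-\kappa)e_1^2=0$, while the terms with $N\ge4$ add up to $O(t^8)$.

For $N=2$,

$$
f_1=t^2-\Big(\frac23-\frac\kappa4\Big)t^4+O(t^6),\qquad f_2=t^2-\Big(\frac34-\frac\kappa3\Big)t^4+O(t^6).
$$

Rewriting (18), we get

$$
\Sigma_2=2(1-\kappa)^2f_1f_2+(1-\kappa^2)(f_1-f_2)^2=2(1-\kappa)^2t^4\Big[1-\frac{17-7\kappa}{12}\,t^2\Big]+O(t^8).
$$

For $N=3$ we have $(g_{30},g_{21},g_{12},g_{03})=\frac{it^3}6(1,-3,3,-1)+O(t^5)$, so

$$
\Sigma_3=\tfrac12(1-\kappa)^2(1+\kappa)\,t^6+O(t^8).
$$

Adding the two terms,

$$
s_-^2=\frac{(1-\kappa)^2t^4}{16}\Big[1-\frac{7-5\kappa}6\,t^2+O(t^4)\Big]=\Lambda^2\Big[1-\frac{(1-\kappa)\,t^2}3+O(t^4)\Big].
$$

Since $(1-\kappa)t^2=4\Lambda+O(\Lambda^2)$, this is the second claim of (21).
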